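\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{summary}{\begin{quote}\small}{\end{quote}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{V}
\DeclareMathOperator{\chr}{char}

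\begin{document}

\title[A Short Construction of Highly Symmetric Spaces]{A Short Construction of Highly Symmetric Compact Manifolds and Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~R.~Szabó proved that the finite nilpotent groups of class at most $2$ and rank at most $r$ all act faithfully on one compact manifold and, if their order is coprime to the characteristic, birationally on one algebraic variety. We give a short proof of both theorems, for the same explicit spaces.

We map each group directly to a theta group by matching commutators, so no structure theory of nilpotent groups is needed, and one line bundle construction serves both theorems. For manifolds, a single polynomial identity in the Grothendieck ring then completes the line bundle to a trivial bundle of bounded rank, with no use of the Chern character.
\end{abstract}

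\maketitle

\tableofcontents

\section{Introduction}

Two definitions explain in what sense the spaces of this paper are highly symmetric.

\begin{defn}[{cf.\ \cite{Pop11}, \cite{Gul20}}]
A group is \emph{nilpotently Jordan (of class at most $c$)} if, for some constant $J$, each of its finite subgroups has a nilpotent subgroup (of class at most $c$) of index at most $J$. For $c=1$ the group is called \emph{Jordan}.
\end{defn}

\begin{defn}
The \emph{rank} of a finite group is the least $r$ such that each of its subgroups has a generating set with at most $r$ elements.
\end{defn}

We reprove the two main theorems of Szabó \cite{Sza23}. Throughout, $r$ is a natural number and $m=\lfloor r/2\rfloor$.

\subsection{Algebraic varieties and Theorem~\ref{thm:bir}}

In characteristic $0$, the group $\Bir(X)$ of birational automorphisms of a variety $X$ is nilpotently Jordan of class at most $2$ \cite[Theorem~2]{Gul20}, and its finite subgroups have bounded rank \cite[Remark~6.9]{PS14}. The first theorem shows that there is no further general restriction.

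\begin{thm}[{Varieties, \cite[Theorem~1.5, Remark~1.6]{Sza23}}]\label{thm:bir}
Let $k$ be an algebraically closed field. For $1\le i\le r$ and $1\le j\le m$, let $T_{i,j}$ be a principally polarised abelian variety over $k$ of positive dimension. Let $Y$ be a rational variety over $k$ of dimension at least $r$, and put
\[
X=\Big(\prod_{i=1}^r\prod_{j=1}^m T_{i,j}\Big)\times Y .
\]
Then every finite nilpotent group of class at most $2$, of rank at most $r$ and of order not divisible by $\chr k$ embeds in $\Bir(X)$.
\end{thm}

\begin{rem}[Examples of varieties]
One may take $X=E^{rm}\times\mathbb{P}^r$ for any elliptic curve $E$. Szabó also allows the products $\prod_j T_{i,j}$ to be replaced by `admissible' abelian varieties. Our proof covers these too, see Remark~\ref{rem:admissible}.
\end{rem}

\begin{rem}[Earlier work]
Zarhin \cite{Zar14} showed that $\Bir(E\times\mathbb{P}^1)$ is not Jordan. His idea, which we also use, is that Mumford's theta group \cite{Mum66} of a line bundle acts on the total space, whose birational type does not depend on the bundle. Szabó combined this with his embedding theorem for nilpotent groups of class at most $2$ \cite{Sza25} to obtain Theorem~\ref{thm:bir}.
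\end{rem}

\subsection{Compact manifolds and Theorem~\ref{thm:diff}}

The homeomorphism group of a compact manifold is nilpotently Jordan \cite{CPS22}. The second theorem shows that all groups of class at most $2$ and bounded rank do occur together.

Let $s(m)$ be the least integer with the following property: for every $N\ge1$, there is a multiset $W$ of at most $s(m)$ integers such that
\begin{equation}\label{eq:W}
1\in W\qquad\text{and}\qquad \sum_{w\in W}w^d\equiv0\pmod N\quad\text{for }1\le d\le m .
\end{equation}
Lemma~\ref{lem:powersums} shows that $s(m)$ exists, and that
\begin{equation}\label{eq:t}
t(r):=m+s(m)\le \lfloor r/2\rfloor+2\cdot 8^{\lfloor r/4\rfloor}\lfloor r/4\rfloor!\,.
\end{equation}

\begin{thm}[{Manifolds, cf.\ \cite[Theorem~1.14, Remark~1.15]{Sza23}}]\label{thm:diff}
Let $Y_1,\dots,Y_r$ be compact connected smooth manifolds, each with a faithful smooth action of $\U(t(r))$, and put
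\[
M=\T^{2rm}\times Y_1\times\dots\times Y_r .
\]
Then every finite nilpotent group of class at most $2$ and of rank at most $r$ embeds in $\Diff(M)$.
\end{thm}

\begin{rem}[Examples of manifolds]
For $t\ge t(r)$, the group $\U(t(r))\le\U(t)$ acts faithfully on the following manifolds.
\begin{itemize}
\item The Stiefel manifolds $\St_l(\C^t)$ with $1\le l\le t$. These include $\mathbb{S}^{2t-1}$, $\U(t)$ and, for $t\ge2$, $\SU(t)$.
\item The Grassmannians $\Gr_l(\C^t\oplus\C)$ with $1\le l\le t$, including $\mathbb{CP}^t$. Indeed, a linear map preserving every $l$-plane is a scalar, and $\U(t)$ fixes the last summand pointwise.
\end{itemize}
This is the list in \cite[Remark~1.15]{Sza23}, without the one-point Grassmannian $l=t+1$, which has to be excluded. The threshold $t_0(r)$ used there is $m$ plus an upper bound for $s(m)$, so $t(r)\le t_0(r)$. For $r=1,2,3,4$, the bound \eqref{eq:t} gives $2,3,3,18$ in place of $3,4,4,21$.
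\end{rem}

\begin{rem}[Earlier work]
Csikós, Pyber and E.~Szabó \cite{CPS14} carried Zarhin's idea over to $\T^2\times\mathbb{S}^2$, disproving a conjecture of Ghys. Mundet i Riera \cite{MiR17} treated Heisenberg groups of order $p^{2m+1}$ for large primes $p\equiv1\pmod{m+1}$, and D.~R.~Szabó \cite{Sza19} treated all special $p$-groups of order $p^r$. To our knowledge, the only earlier proofs of the two general theorems are those of \cite{Sza23} and of the underlying thesis \cite{Sza21}.
\end{rem}

\subsection{Structure of the paper and comparison of the proofs}

The earlier proof embeds the group $G$ in a product of Heisenberg groups, using \cite{Sza25}. It then makes these act on line bundles in two separate ways: through abstract theta groups for varieties, and through Hermitian forms and the Appell--Humbert construction for manifolds.

We bypass all of this. For a character $\chi$ of the centre of $G$, we realise only the pairing $\chi([g,h])$ on the torsion points of an abelian variety. Since $k^\times$ is divisible, this already forces $G$ to act on a line bundle $L$ (\S\ref{sec:groups} and \S\ref{sec:theta}). Theorem~\ref{thm:bir} follows at once in \S\ref{sec:proofBir}.

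For Theorem~\ref{thm:diff} we use the same $L$ over $\C$, and make it a summand of an equivariant bundle of bounded rank which is trivial as an ordinary bundle. The shape of this bundle, a sum of powers of $L$ and a pull-back, is due to Mundet i Riera \cite{MiR17}. Choosing the powers by the modular Waring problem is taken from \cite[\S4.4]{Sza23}. There, the pull-back is found and triviality is proved by means of the rational Chern character isomorphism, the cohomology of a quotient manifold and the Künneth theorem in K-theory. Here $L$ is an external product of line bundles over $2$-tori, and the identity \eqref{eq:identity} replaces these tools (\S\ref{sec:uniform}).

Apart from elementary facts, we quote three classical results: Lemmas~\ref{lem:frobenius}, \ref{lem:mumford} and~\ref{lem:stable}. No result of \cite{Sza23} or \cite{Sza25} is used.

\subsection{Notation}
We write $[g,h]=ghg^{-1}h^{-1}$ and $\T^n=\mathbb{R}^n/\Z^n$. The $n$-torsion subgroup of an abelian variety $T$ is $T[n]$. Tensor powers of a line bundle are written $L^w$ for $w\in\Z$, and $\boxtimes$ is the external tensor product. Actions on vector bundles are linear on the fibres. An empty product of spaces is a point.

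\section{Group theory}\label{sec:groups}

\begin{summary}
We reduce faithfulness to $r$ characters of the centre. For each character, we write the commutator map in coordinates and show that this map alone governs lifting to central extensions by $k^\times$.
\end{summary}

\begin{asm}\label{asm}
In \S\ref{sec:groups} and \S\ref{sec:bir}, the field $k$ is algebraically closed, and $G$ is a finite nilpotent group of class at most $2$, of rank at most $r$ and of order not divisible by $\chr k$. Its centre is $Z$, and $\chi\colon Z\to k^\times$ is an arbitrary character.
\end{asm}

\begin{lem}\label{lem:faithful}
There are characters $\chi_1,\dots,\chi_r\colon Z\to k^\times$ with trivial common kernel. An action of $G$ is faithful if its restriction to $Z$ is faithful.
\end{lem}

\begin{proof}
The group $Z$ is a product of $r$ possibly trivial cyclic groups, and each of them embeds in $k^\times$. Now suppose that $Z$ acts faithfully and that $g\in G$ acts trivially. Every commutator $[g,h]$ lies in $Z$ and acts trivially, so it equals $1$. Hence $g\in Z$, and so $g=1$.
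\end{proof}

\begin{lem}[{Frobenius, see \cite[Theorem~IV.1]{New72}}]\label{lem:frobenius}
Every alternating bilinear form $B\colon\Z^r\times\Z^r\to\Z$ is given in a suitable basis by
\[
B(u,v)=\sum_{j=1}^m d_j\,(u_{2j-1}v_{2j}-u_{2j}v_{2j-1}),
\]
where $d_1\mid d_2\mid\dots\mid d_m$ are integers, possibly zero.
\end{lem}

The next lemma is a form of the Darboux basis, cf.\ \cite[\S1]{Mum66} and \cite[\S3]{Sza25}.

\begin{lem}[Coordinates]\label{lem:coordinates}
There are roots of unity $\zeta_1,\dots,\zeta_m\in k^\times$ of orders $n_1,\dots,n_m$ with $n_m\mid\dots\mid n_1\mid |G|$, and homomorphisms $a_j,b_j\colon G\to\Z/n_j$ vanishing on $Z$, such that
\begin{equation}\label{eq:coordinates}
\chi([g,h])=\prod_{j=1}^m\zeta_j^{\,a_j(g)b_j(h)-b_j(g)a_j(h)}\qquad\text{for all }g,h\in G.
\end{equation}
\end{lem}

\begin{proof}
As $G$ has class at most $2$, the rule $e(gZ,hZ)=\chi([g,h])$ defines an alternating bimultiplicative map on the abelian group $G/Z$. Choose a surjection $\pi\colon\Z^r\to G/Z$ and a primitive $|G|$-th root of unity $\omega\in k$. Taking logarithms on pairs of basis vectors, we find an alternating integral form $B$ with $e(\pi u,\pi v)=\omega^{B(u,v)}$. Pass to the basis of Lemma~\ref{lem:frobenius}, and let $n_j$ be the order of $\zeta_j=\omega^{d_j}$.

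If $\pi u=0$, then $\omega^{B(u,v)}=1$ for all $v$. Letting $v$ run through the basis shows that $n_j$ divides $u_{2j-1}$ and $u_{2j}$. So these two coordinates, taken modulo $n_j$, descend to $G/Z$. They give the required $a_j$ and $b_j$.
\end{proof}

Let $1\to k^\times\to\cG\to K\to0$ be a central extension of an abelian group $K$. Its \emph{commutator pairing} $e\colon K\times K\to k^\times$ sends two elements to the commutator of any lifts; it is alternating and bimultiplicative. It is well known that $e$ determines the extension. We use this fact in the following form.

\begin{lem}[Lifting]\label{lem:lifting}
Let $\phi\colon G\to K$ be a homomorphism that vanishes on $Z$ and satisfies
\[
e(\phi(g),\phi(h))=\chi([g,h])\qquad\text{for all }g,h\in G.
\]
Then $\phi$ lifts to a homomorphism $G\to\cG$ whose restriction to $Z$ is $\chi$.
\end{lem}

\begin{proof}
Let $H\le G\times\cG$ consist of the pairs $(g,\theta)$ such that $\theta$ lifts $\phi(g)$. The projection $H\to G$ is onto, with kernel $C=1\times k^\times$. The central subgroup $D=\{(z,\chi(z)):z\in Z\}$ of $H$ meets $C$ trivially, and by hypothesis it contains every commutator of $H$.

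Thus $C$ embeds in the abelian group $H/D$. Being divisible, it has a complement $H_0/D$ there. Then $H_0$ is a complement to $C$ in $H$, so it is the graph of a homomorphism $G\to\cG$ lifting $\phi$. This homomorphism extends $\chi$ because $D\le H_0$.
\end{proof}

\section{Algebraic varieties and Theorem~\ref{thm:bir}}\label{sec:bir}

\subsection{Action on a line bundle}\label{sec:theta}

\begin{summary}
We realise the coordinates of Lemma~\ref{lem:coordinates} by torsion points. The resulting action on a line bundle is the common input of both main theorems.
\end{summary}

\begin{defn}[{\cite[\S1]{Mum66}}]
Let $L$ be a line bundle on an abelian variety $T$. Its \emph{theta group} $\cG(L)$ consists of the automorphisms of the total space of $L$ that are linear on the fibres and cover a translation of $T$. The translations that occur form a subgroup $K(L)\le T(k)$, and there is a central extension
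\[
1\to k^\times\to\cG(L)\to K(L)\to0 .
\]
We denote its commutator pairing by $e_L$.
\end{defn}

Lifts of translations can be tensored. So for $L=L_1\boxtimes\dots\boxtimes L_m$ we have $\prod_jK(L_j)\le K(L)$, and on this subgroup
\begin{equation}\label{eq:product}
e_L\big((P_j)_j,(Q_j)_j\big)=\prod_{j=1}^m e_{L_j}(P_j,Q_j).
\end{equation}

\begin{lem}[{\cite[\S1, Theorem~1 and \S2, Proposition~4]{Mum66}, \cite[\S6]{Mum08}}]\label{lem:mumford}
Let $\Theta$ be an ample line bundle defining a principal polarisation of an abelian variety $T$, and let $n\ge1$ not be divisible by $\chr k$. Then $K(\Theta^n)=T[n]\cong(\Z/n)^{2\dim T}$, and $e_{\Theta^n}$ is non-degenerate.
\end{lem}

\begin{prop}\label{prop:line}
Let $T_1,\dots,T_m$ be principally polarised abelian varieties of positive dimension. There are line bundles $L_j$ on $T_j$ and an action of $G$ on $L=L_1\boxtimes\dots\boxtimes L_m$, covering translations of $\prod_jT_j$, in which each $z\in Z$ acts as multiplication by $\chi(z)$.
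\end{prop}

\begin{proof}
Take $\zeta_j,n_j,a_j,b_j$ from Lemma~\ref{lem:coordinates}. Put $L_j=\Theta_j^{n_j}$, where $\Theta_j$ defines the polarisation of $T_j$, and pick $P_j\in T_j[n_j]$ of order $n_j$. By Lemma~\ref{lem:mumford}, the character $e_{L_j}(P_j,-)$ of $T_j[n_j]$ has order $n_j$. Hence $e_{L_j}(P_j,Q_j)=\zeta_j$ for some $Q_j\in T_j[n_j]$. Define
\[
\phi\colon G\to K(L),\qquad \phi(g)=\big(a_j(g)P_j+b_j(g)Q_j\big)_{j=1}^m .
\]
This homomorphism vanishes on $Z$, and $e_L(\phi(g),\phi(h))=\chi([g,h])$ by \eqref{eq:product} and \eqref{eq:coordinates}. Lemma~\ref{lem:lifting} lifts it to the required homomorphism $G\to\cG(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bir}}\label{sec:proofBir}

\begin{summary}
We take the product of $r$ of these actions.
\end{summary}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Let $G$ be as in Assumption~\ref{asm}, and take $\chi_1,\dots,\chi_r$ from Lemma~\ref{lem:faithful}. For each $i$, Proposition~\ref{prop:line} gives an action of $G$ on a line bundle $L^{(i)}$ over $\prod_jT_{i,j}$, in which $Z$ acts by $\chi_i$. Let $G$ act diagonally on
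\[
L^{(1)}\times\dots\times L^{(r)}\times\Aff^{\dim Y-r},
\]
trivially on the last factor. The action of $Z$ is faithful, hence so is that of $G$. Line bundles are trivial over a dense open set, so this variety is birational to $X$.
\end{proof}

\begin{rem}\label{rem:admissible}
An abelian variety $T$ is $(r/2)$-admissible in the sense of \cite[\S3.2]{Sza23} if it carries a line bundle $L$ of each type $(n_1,\dots,n_l)$, where $1\le l\le m$, $1<n_l\mid\dots\mid n_1$ and $\chr k\nmid n_1$. For such an $L$, the group $K(L)$ is an $e_L$-orthogonal sum of non-degenerate subgroups $(\Z/n_j)^2$. In the proof of Proposition~\ref{prop:line}, discard the indices with $n_j=1$, choose $P_j,Q_j$ in the $j$-th summand, and put $\phi=\sum_j(a_jP_j+b_jQ_j)$. (If no index remains, take $L$ trivial and $\phi=0$.) This gives an action on $L$ as before. So Theorem~\ref{thm:bir} remains true with any such $T$ in place of each $\prod_jT_{i,j}$.
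\end{rem}

\section{Compact manifolds and Theorem~\ref{thm:diff}}\label{sec:diff}

\subsection{Power sums}

\begin{summary}
We bound the number $s(m)$ defined by \eqref{eq:W}. The first lemma goes back to Hardy and Littlewood \cite[Theorem~12]{HL22}, and we include the classical coset-counting proof. The second uses the product trick of \cite[\S4.4.1]{Sza23}.
\end{summary}

\begin{lem}\label{lem:waring}
For all $d,N\ge1$, the residue $-1$ modulo $N$ is a sum of at most $4d-1$ powers with exponent $d$.
\end{lem}

\begin{proof}
Sums can be padded with zeros, so by the Chinese remainder theorem we may assume that $N>1$ is a power of a prime $p$. The unit group of $\Z/N$ is cyclic, or the product of a cyclic group and $\Z/2$. So its subgroup $S$ of $d$-th powers has index at most $2d$.

Write $-1=u_1+\dots+u_l$ with all $u_i\in S$ and $l$ minimal; this is possible as $1\in S$. Put $y_i=u_1+\dots+u_i$. If $y_j=cy_i$ with $i<j$ and $c\in S$, then replacing $u_1,\dots,u_j$ by $cu_1,\dots,cu_i$ shortens the sum. Hence the units among $y_1,\dots,y_l$ lie in different cosets of $S$, and there are at most $2d$ of them. Both $y_1$ and $y_l$ are units, and no two consecutive $y_i$ are divisible by $p$. Therefore $l\le4d-1$.
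\end{proof}

\begin{lem}\label{lem:powersums}
We have $s(m)\le2\cdot8^{l}\,l!$, where $l=\lfloor m/2\rfloor$.
\end{lem}

\begin{proof}
Fix $N$. For $1\le i\le l$, Lemma~\ref{lem:waring} gives a multiset $W_i\ni1$ of at most $8i$ integers whose $2i$-th powers sum to $0$ modulo $N$. Let $W$ be the multiset of all products $\pm w_1\cdots w_l$ with $w_i\in W_i$. It contains $1$, has at most $2\cdot8^l\,l!$ elements, and
\[
\sum_{w\in W}w^d=\big(1+(-1)^d\big)\prod_{i=1}^l\sum_{w\in W_i}w^d .
\]
This vanishes for odd $d$. For $d=2i\le m$, its $i$-th factor is divisible by $N$.
\end{proof}

\subsection{Uniformisation}\label{sec:uniform}

\begin{summary}
We complete the line bundle of Proposition~\ref{prop:line} to an equivariant bundle whose underlying vector bundle depends only on $r$.
\end{summary}

Let $K^0(T)$ be the Grothendieck ring of complex vector bundles over a compact manifold $T$. We need only its definition and the stable range theorem. By smooth approximation, all bundles and isomorphisms may be taken to be smooth.

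\begin{lem}[{Stable range, \cite[Chapter~9, Theorems~1.2 and~1.5]{Hus94}}]\label{lem:stable}
Let $T$ be a compact connected smooth manifold of dimension $2m$.
\begin{enumerate}
\item Every element of $K^0(T)$ of virtual rank $m$ is the class of a vector bundle of rank $m$.
\item A vector bundle of rank $t\ge m$ whose class in $K^0(T)$ equals $t$ is trivial.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:uniform}
Let $L_1,\dots,L_m$ be complex line bundles over $\T^2$. Suppose that a finite group $G$ acts smoothly on $L=L_1\boxtimes\dots\boxtimes L_m$, covering translations of $T=\T^{2m}$. Then $L$ is an equivariant direct summand of a $G$-vector bundle $V$ over $T$ of rank $t(r)=m+s(m)$ that is trivial as an ordinary vector bundle.
\end{prop}

\begin{proof}
Let $n=|G|$, and let $q\colon T\to T$ be multiplication by $n$. As $G$ translates by $n$-torsion points, $q$ is constant on orbits. So for any vector bundle $F$ over $T$, the pull-back $q^*F$ is a $G$-bundle, with action $g(x,f)=(gx,f)$. The powers $L^w$ are $G$-bundles as well.

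Over $\T^2$, a bundle of rank $2$ has a nowhere vanishing section, so it is the sum of its determinant and a trivial line bundle. In particular $L_j\oplus L_j\cong L_j^2\oplus\C$. Also, line bundles over $\T^2$ are classified by their degree, so multiplication by $n$ pulls $L_j$ back to $L_j^{n^2}$. Regard $L_j$ as a bundle over $T$, and put $x_j=[L_j]-1\in K^0(T)$. These two facts give
\[
x_j^2=0,\qquad [L_j^w]=1+wx_j\quad(w\in\Z),\qquad q^*x_j=n^2x_j .
\]
Let $\sigma_d$ be the $d$-th elementary symmetric polynomial in $x_1,\dots,x_m$; it has virtual rank $0$ for $d\ge1$. Then
\begin{equation}\label{eq:identity}
[L^w]=\prod_{j=1}^m(1+wx_j)=1+\sum_{d=1}^mw^d\sigma_d,
\qquad q^*\sigma_d=n^{2d}\sigma_d .
\end{equation}

Choose $W$ as in \eqref{eq:W} for $N=n^{2m}$, padded with zeros to have exactly $s(m)$ elements, and put $p_d=\sum_{w\in W}w^d$. For $1\le d\le m$ the number $p_d/n^{2d}$ is an integer. So Lemma~\ref{lem:stable}(1) gives a bundle $F$ of rank $m$ with
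\[
[F]=m-\sum_{d=1}^m\frac{p_d}{n^{2d}}\,\sigma_d .
\]
The $G$-bundle
\[
V=q^*F\oplus\bigoplus_{w\in W}L^w
\]
has $L$ as a summand, because $1\in W$. By \eqref{eq:identity},
\[
[V]=\Big(m-\sum_{d=1}^mp_d\sigma_d\Big)+\Big(s(m)+\sum_{d=1}^mp_d\sigma_d\Big)=m+s(m).
\]
Hence $V$ is trivial by Lemma~\ref{lem:stable}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}

\begin{summary}
We make the actions on the trivial bundles unitary, and replace their fibres by the manifolds $Y_i$.
\end{summary}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $G$ be a group as in the theorem, with centre $Z$. Put $k=\C$ and $t=t(r)$, and take $\chi_1,\dots,\chi_r$ from Lemma~\ref{lem:faithful}. Apply Proposition~\ref{prop:line} to $\chi_i$ and $m$ copies of an elliptic curve, and then apply Proposition~\ref{prop:uniform}. We obtain a $G$-bundle $V_i$ of rank $t$ over $\T^{2m}$ which is trivial as a vector bundle, and which contains a line bundle on which $Z$ acts by $\chi_i$.

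Average a Hermitian metric on $V_i$ over $G$, and orthonormalise a trivialisation. The action on $V_i=\T^{2m}\times\C^t$ becomes
\begin{equation}\label{eq:action}
g(x,y)=\big(x+\phi_i(g),\,c_i(g,x)\,y\big).
\end{equation}
Here $\phi_i\colon G\to\T^{2m}$ is a homomorphism vanishing on $Z$, and the smooth maps $c_i(g,-)\colon\T^{2m}\to\U(t)$ satisfy $c_i(gh,x)=c_i(g,x+\phi_i(h))\,c_i(h,x)$. Consequently \eqref{eq:action}, read with $y\in Y_i$, also defines a smooth action of $G$ on $\T^{2m}\times Y_i$.

Suppose that $z\in Z$ acts trivially on $\T^{2m}\times Y_i$. Then $c_i(z,x)=1$, since $\U(t)$ acts faithfully on $Y_i$. But $\chi_i(z)$ is an eigenvalue of $c_i(z,x)$, so $\chi_i(z)=1$. Therefore the diagonal action on $M=\prod_{i=1}^r(\T^{2m}\times Y_i)$ is faithful on $Z$, and so on $G$ by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{rem}
The torus $\T^{2rm}$ in Theorem~\ref{thm:diff} can be replaced by $\T^r$. Embed $G/Z$ in $\T^r$. Characters of a finite subgroup extend to the torus, so each $\phi_i$ extends to a Lie group homomorphism $\psi_i\colon\T^r\to\T^{2m}$. Then
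\[
g\big(x,(y_i)_i\big)=\big(x+gZ,\,(c_i(g,\psi_i(x))\,y_i)_i\big)
\]
is an action on $\T^r\times\prod_iY_i$, and it is faithful by the same argument.
\end{rem}

\end{document}
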